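\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\Exp}{\textsc{ExpTime}}
\newcommand{\NExp}{\textsc{NExpTime}}
\newcommand{\TwoNExp}{\textsc{2NExpTime}}
\newcommand{\GFt}{\mathrm{GF}^2}
\newcommand{\GP}{\mathrm{GF}^2_{\mathit{pres}}}
\newcommand{\GPG}{\mathrm{GF}^2_{\mathit{pres}+\mathit{gl}}}
\newcommand{\GPerc}{\mathrm{GF}^2_{\mathit{loc}\%}}
\newcommand{\Scale}{\mathrm{Scale}}
\newcommand{\Dig}{\mathrm{Dig}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\pr}[1]{\mathrm{#1}}
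\newcommand{\spec}{\mathcal{S}}

\title{On the Exact Complexity of the Two-Variable Guarded Fragment\\ with Local and Global Presburger Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-variable guarded fragment remains decidable when formulae may impose Presburger constraints on the neighbours of an element, and its finite satisfiability problem is then $\Exp$-complete. Decidability was recently shown to survive the addition of global Presburger constraints, which speak about the sizes of definable sets. The complexity of this larger logic was left open.

We prove that its finite satisfiability problem is $\TwoNExp$-complete. Every finitely satisfiable sentence has a model of triply exponential size, and such sizes can be enforced. Both lower bounds hold already when the only global constraint is a single nominal and the only local one is the quantifier ``exactly 50\% of the successors''. On the way we show that solvability of prequadratic Diophantine inequalities is $\NExp$-complete, which refutes a conjecture of Givan, McAllester, Witty and Kozen. Our results also settle the complexity of Presburger modal logic with converse and nominals, over finite and over finitely-branching structures.
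\end{abstract}

\section{Introduction}

Two-variable logics are among the few fragments of first-order logic that can count and still be decided. Counting up to a fixed threshold is well understood: finite satisfiability is $\NExp$-complete for the two-variable fragment with counting quantifiers~\cite{PH05} and $\Exp$-complete for its guarded part~\cite{PH07}. Comparing two counts is more delicate. Bednarczyk, Or\l{}owska, Pacanowska and Tan~\cite{BOPT} showed that percentage quantifiers make both the two-variable fragment and the guarded fragment undecidable. They also showed that the intersection $\GFt$ of these fragments is decidable, in \textsc{3NExpTime}, even with arbitrary Presburger constraints on the neighbours of an element. The resulting logic is called $\GP$.

The logic $\GP$ cannot name an individual, and it cannot compare the sizes of two sets. It can say that every member of a club knows more members than outsiders, but not that the club has exactly one president. Both features are provided by the logic $\GPG$, which has global Presburger quantifiers next to the local ones. Benedikt, Lu, Perry and Tan~\cite{BLPT} recently proved it decidable over finite structures, without obtaining tight complexity bounds.

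\medskip\noindent\textbf{Our results.}
We show that finite satisfiability for $\GPG$ is $\TwoNExp$-complete, and that the smallest models have triply exponential size in the worst case (Theorems~\ref{thm:lower} and~\ref{thm:upper}). The upper bound allows congruences and binary coefficients, and its proof does not rely on the earlier decidability results. The lower bound needs very little: $\GFt$, the local quantifier $\exists^{=50\%}_R$, and one predicate that holds of exactly one element. So a single nominal raises the complexity of $\GP$ from $\Exp$ to $\TwoNExp$, whereas with ordinary counting quantifiers it raises it only to $\NExp$.

The reason for the jump is that a binary relation between sets of sizes $v$ and $w$ has at most $vw$ pairs. This lets the logic express \emph{prequadratic} constraints, that is, linear constraints together with inequalities $u\le v\cdot w$. Givan, McAllester, Witty and Kozen~\cite{GMWK} proved that solvability of such systems over $\N$ is in $\NExp$ and conjectured that it is in $\NP$. We show that it is $\NExp$-complete (Theorem~\ref{thm:pq}). The key point is that prequadratic constraints, which seem to bound products from one side only, define exact multiplication of doubly exponential numbers.

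For $\GP$ with nominals, the same complexity holds over possibly infinite, finitely-branching structures (Theorem~\ref{thm:general}). It also holds for Presburger modal logic with converse and nominals (Corollary~\ref{cor:modal}).

\medskip\noindent\textbf{Related works.}
The bound of~\cite{BOPT} for $\GP$ was lowered to $\Exp$ for general satisfiability in~\cite{BF,LT}, and for finite satisfiability by Benedikt, Lu and Tan~\cite{BLT}. The latter paper also shows that the numbers of elements of each 1-type in the models of a $\GP$ sentence need not form a semilinear set. The work closest to ours is~\cite{BLPT}. Besides decidability of $\GPG$, it proves $\NExp$-completeness of the variant in which only outgoing edges are counted; see also~\cite{BBR}. For description logics with Presburger constraints on successors, the combination of nominals and inverse roles was raised in~\cite{BBDK}, there in the presence of concrete domains, which we do not treat.

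We borrow several ideas. The grid built from a single nominal is due to Tobies~\cite{Tobies}. Our starting point for Theorem~\ref{thm:pq} is the hardness of Diophantine equations with doubly exponential solutions (Lemma~\ref{lem:bounded}). It can be deduced from the recent $\NExp$-hardness of existential Presburger arithmetic with divisibility, due to Barros, Cadilhac and P\'erez~\cite{BCP}, and the solution bound of~\cite{LOW}. We claim no novelty for that statement, but we include a direct proof. In the upper bound, separating rare elements from frequent ones is the classical method of ``kings''~\cite{GKV}, and degrees are decomposed into bases and periods as in~\cite{BOPT,BLPT}. We combine these with the amalgamation method from graph theory~\cite{Hilton,NW} and a parity argument from integer programming~\cite{ES,GR}.

\section{Preliminaries}

Signatures consist of unary and binary predicates and equality. Structures are non-empty and, except in Appendices~\ref{app:modal} and~\ref{app:general}, finite. Numbers in formulae are written in binary.

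\subsection{Presburger quantifiers}

Let $r$ be a binary predicate or the inverse of one. The \emph{local} term $\#^r_y[\varphi(x,y)]$ denotes the number of $y$ satisfying $r(x,y)\wedge\varphi(x,y)$. If $\varphi$ has no free variable other than $y$, the \emph{global} term $\#_y[\varphi(y)]$ denotes the number of all $y$ satisfying $\varphi$. \emph{Local} and \emph{global Presburger quantifiers} build, respectively, the formulae
\[
\sum_i \lambda_i\cdot\#^{r_i}_y[\varphi_i(x,y)]\ \circledast\ \delta
\qquad\text{and}\qquad
\sum_i \lambda_i\cdot\#_y[\varphi_i(y)]\ \circledast\ \delta ,
\]
where $\lambda_i,\delta\in\Z$ and $\circledast$ is one of $=,\neq,\le,\ge,<,>,\equiv_d,\not\equiv_d$ with $d\geq 1$. The first has the free variable $x$, and the second is a sentence. The roles of $x$ and $y$ may be exchanged. The percentage quantifier $\exists^{=50\%}_R y\,\varphi$ stands for $2\cdot\#^R_y[\varphi]-\#^R_y[\top]=0$.

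\subsection{Logics}

The logic $\GPG$ is the closure of the atoms in the variables $x,y$ under boolean connectives and both kinds of Presburger quantifiers. It contains $\GFt$, because guarded quantifiers, and ordinary quantifiers over formulae with one free variable, are comparisons of a single term with~$1$. It is the logic of~\cite{BLPT}, except that we also allow congruences and self-loops. The logic $\GP$ is the fragment whose only global quantifiers are $\exists$ and $\forall$, and $\GPerc$ is $\GFt$ with local percentage quantifiers.

A \emph{nominal} is a unary predicate $O$ subject to the constraint $\#_y[O(y)]=1$. Nominals simulate constants; for example, $R(x,c)$ becomes $\exists y\,(R(x,y)\wedge O_c(y))$.

\subsection{Linear systems}

We need a bound on solutions that is linear in the right-hand side and independent of the number of unknowns.

\begin{lemma}\label{lem:ilp}
Let $A$ be an integer matrix with at most $m$ rows and entries of absolute value at most $\Delta\ge1$, and let $h=(2m\Delta+1)^m$. Every solution over $\N$ of $A\bar x=\bar b$ is a sum $\bar x_0+\bar x_1+\dots+\bar x_j$ of vectors over $\N$ such that $A\bar x_0=\bar b$ and $\|\bar x_0\|_1\le h\|\bar b\|_1$, while $A\bar x_i=0$ and $\|\bar x_i\|_1\le h$ for $i\geq 1$.
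\end{lemma}
\begin{proof}
For such a matrix, every minimal non-zero solution over $\N$ of the homogeneous system has $\ell_1$-norm at most $h$~\cite{EHK}. Append to $A$ one signed unit column per row, so that $(\bar x,|b_1|,|b_2|,\dots)$ solves the extended homogeneous system. Write this vector as a sum of minimal solutions. At most $\|\bar b\|_1$ summands use the new columns. Their sum gives $\bar x_0$, and the other summands give the $\bar x_i$.
\end{proof}

\subsection{Types}

As in~\cite{BOPT}, a \emph{1-type} assigns truth values to all atoms $U(x)$ and $R(x,x)$. A \emph{2-type} assigns truth values to all atoms $R(x,y)$ and $R(y,x)$, for distinct $x$ and $y$. A 2-type is \emph{null} if all its atoms are false. We write $\eta^-$ for the 2-type $\eta$ with $x$ and $y$ exchanged.

\section{Negative results}\label{sec:negative}

We first determine the complexity of prequadratic systems. We then encode exponentially large systems by sentences of polynomial size.

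\subsection{Prequadratic systems}

\begin{definition}
A \emph{Diophantine system} is a finite set of constraints of the forms $u=1$, $u=v+w$ and $u=v\cdot w$, where $u,v,w$ are variables over $\N$, not necessarily distinct. A \emph{prequadratic system} is defined in the same way, with $u\le v\cdot w$ in place of $u=v\cdot w$.
\end{definition}

We freely use compound terms, which can be removed by introducing fresh variables. The following lemma is proved in Appendix~\ref{app:bounded}.

\begin{lemma}\label{lem:bounded}
Let $L\in\NExp$. From a word $\omega$ one can compute in polynomial time a Diophantine system $\varepsilon$ and a number $m$ in unary with the following properties. If $\omega\in L$, then $\varepsilon$ has a solution with all values at most $2^{2^m}$. If $\omega\notin L$, then $\varepsilon$ has no solution.
\end{lemma}

\subsubsection{Forcing large numbers}

Repeated squaring in a prequadratic system only \emph{allows} a variable to be large. To \emph{force} it to be large we use Sylvester's expansion into unit fractions~\cite{Sylvester}. Put $s_0=1$ and $s_{i+1}=s_i(s_i+1)$. Then $s_{i+1}\ge 2^{2^i}$ and
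\begin{equation}\label{eq:sylvester}
\frac1{s_i}-\frac1{s_i+1}=\frac1{s_{i+1}} .
\end{equation}
For $n\geq 1$, let $\Scale_n(r,z)$ be the following prequadratic system with $O(n)$ constraints. Here $i$ ranges over $0,\dots,n-1$, the variable $r_0$ is $z$, the variable $r_n$ is $r$, and the other variables are fresh:
\[
\mu_0=1,\qquad \mu_{i+1}\le\mu_i\cdot(\mu_i+1),\qquad r_i=r_{i+1}+a_i,\qquad z\le(\mu_i+1)\cdot a_i,\qquad z\le\mu_n\cdot r .
\]

\begin{lemma}\label{lem:scale}
Values of $r$ and $z$ extend to a solution of $\Scale_n(r,z)$ iff $z=s_n\cdot r$.
\end{lemma}
\begin{proof}
In every solution we have $\mu_i\le s_i$, and hence $a_i\ge z/(s_i+1)$. By~\eqref{eq:sylvester} and induction, $r_i\le z/s_i$ for all $i\le n$. Thus $s_nr\le z\le\mu_nr\le s_nr$. Conversely, if $z=s_nr$, put $\mu_i=s_i$, $r_i=z/s_i$ and $a_i=z/(s_i+1)$. These are integers, because $s_i$ and $s_i+1$ divide $s_n$ for $i<n$.
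\end{proof}

\subsubsection{Exact multiplication}

Let $(\varepsilon,m)$ be given by Lemma~\ref{lem:bounded}, and let $n=m+1$. Introduce a variable $M$ constrained by $\Scale_n(1,M)$, so that $M=s_n\ge 2^{2^m}$. Replace each constraint $u=v\cdot w$ of $\varepsilon$ by
\[
M=v+v',\qquad \Scale_n(w,z),\qquad z=u+u',\qquad u\le v\cdot w,\qquad u'\le v'\cdot w,
\]
with fresh variables $u',v',z$. In any solution, the two inequalities add up to $z\le Mw$. This is an equality by Lemma~\ref{lem:scale}, so both are tight and $u=vw$. Conversely, if $u=vw$ and $v\le M$, the new constraints can be satisfied. Hence the resulting prequadratic system is solvable iff $\omega\in L$. Together with the $\NExp$ upper bound of~\cite{GMWK}, we obtain:

\begin{theorem}\label{thm:pq}
Solvability of prequadratic systems is $\NExp$-complete. In particular, by the nondeterministic time hierarchy theorem, it is not in $\NP$.
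\end{theorem}

\subsection{The guarded fragment with one nominal}\label{sec:encoding}

Fix a map $\omega\mapsto\varepsilon_\omega$ from words to prequadratic systems, computable in deterministic exponential time. We construct in polynomial time a sentence $\Phi_\omega$ whose models describe both the computation of $\varepsilon_\omega$ and a solution to it.

\paragraph{The machine.}
Identify the variables of $\varepsilon_\omega$ with tape positions. Take a deterministic one-tape machine that computes $\varepsilon_\omega$ and then \emph{announces} its constraints one after another, as follows. Tape symbols may carry any of the marks $1,2,3$, and at any time each mark is on at most one position. To announce $u=1$, $u=v+w$ or $u\le v\cdot w$, the machine places the marks $1,2,3$ on the positions $u,v,w$ (only the first in the case $u=1$). It then enters for one step the state $q_1$, $q_+$ or $q_\times$, respectively. These states are not used otherwise. After halting, the machine repeats its last configuration.

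For some $m$ polynomial in $|\omega|$, the run fits into a $2^m\times2^m$ array whose first and last columns are never visited. Row $i$ is the configuration at time $i$. The \emph{label} at $(i,j)$ consists of the tape symbol and, if the head is there, the state. The label at $(i+1,j)$ is a fixed function of the labels at $(i,j-1)$, $(i,j)$ and $(i,j+1)$. Throughout, coordinates are taken modulo $2^m$.

\paragraph{The sentence.}
Every element has \emph{coordinates} $(i,j)$, written in binary with $2m$ unary predicates. It is standard that $\GFt$ formulae of size polynomial in $m$ can say that a coordinate is preserved, or incremented, along the edges of a relation. Beyond $\GFt$ we use one nominal $O$ and \emph{balance formulae}
\[
\#^{r}_y[\psi(y)]=\#^{r'}_y[\psi'(y)]
\]
with quantifier-free $\psi,\psi'$. The sentence $\Phi_\omega$ is the conjunction of the properties (one)--(mult) below.

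\begin{description}
\item[(one)] Every element has a $\pr{Link}$-successor, and all $\pr{Link}$-successors satisfy $O$.
\end{description}
Thus the term $\#^{\pr{Link}}_y[\top]$ equals $1$ everywhere, and ``exactly one'' can be said by a balance formula.

\begin{description}
\item[(grid)] The predicate $O$ holds precisely of the \emph{cells} (elements satisfying $\pr{Cell}$) with coordinates $(0,0)$. The relations $\pr{Hor}$ and $\pr{Ver}$ join cells, and lead from coordinates $(i,j)$ to $(i,j+1)$ and to $(i+1,j)$, respectively. In each of them, every cell has exactly one successor and at least one predecessor.
\item[(run)] Every cell has exactly one label. Row $0$ is the initial configuration on $\omega$. Outside the last row, the labels of a cell and of its two $\pr{Hor}$-neighbours determine the label of its $\pr{Ver}$-successor, according to the machine.
\end{description}
By (grid), $\pr{Hor}$ maps the cells at $(i,j)$ onto the cells at $(i,j+1)$, and similarly for $\pr{Ver}$. There is exactly one cell at $(0,0)$, so there is exactly one at every pair of coordinates. By (run), the cells carry the run of the machine.

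Numbers are represented by \emph{tokens} of four \emph{kinds}, given by predicates $K_0,\dots,K_3$ that are disjoint from each other and from $\pr{Cell}$.
\begin{description}
\item[(copy)] Every token has exactly one $\pr{Home}$-successor and exactly one $\pr{Next}$-successor, and both are cells. For a token at $(i,j)$, the former is at $(i,j)$. The latter is at $(i+1,j)$ if the token has kind $0$, and at $(i,j+1)$ otherwise. Every cell satisfies $\#^{\pr{Home}^-}_y[K_s(y)]=\#^{\pr{Next}^-}_y[K_s(y)]$ for $s=0,\dots,3$.
\end{description}
Let $k_s(i,j)$ be the number of tokens of kind $s$ at $(i,j)$. This is the value of $\#^{\pr{Home}^-}_y[K_s(y)]$ at the cell $(i,j)$. By (copy), $k_0$ is constant along each column, and $k_1,k_2,k_3$ are constant along each row. We take the value of $k_0$ in column $j$ as the value of the variable $j$.

\begin{description}
\item[(lin)] A cell with mark $s$ satisfies $k_s=k_0$. A cell with state $q_1$ satisfies $k_1=1$. A cell with state $q_+$ satisfies $\#^{\pr{Home}^-}_y[K_1(y)]=\#^{\pr{Home}^-}_y[K_2(y)\vee K_3(y)]$.
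\item[(mult)] The relation $\pr{Own}$ leads from kind $1$ to kind $2$, the relation $\pr{Pair}$ leads from kind $2$ to kind $3$, and both preserve coordinates. A token of kind $1$ whose $\pr{Home}$-successor has state $q_\times$ has exactly one $\pr{Own}$-successor. Every token of kind $2$ has as many $\pr{Own}$-predecessors as $\pr{Pair}$-successors.
\end{description}

\begin{lemma}\label{lem:encoding}
Every finite model $\mathcal M$ of $\Phi_\omega$ yields a solution of $\varepsilon_\omega$ with values at most $|M|$. If $\varepsilon_\omega$ is solvable, then $\Phi_\omega$ has a finite model.
\end{lemma}
\begin{proof}
Consider a model and a row that announces a constraint. By (lin), the numbers $k_1,k_2,k_3$ of this row are the values of the marked variables, and the constraint holds if it is linear. If the state is $q_\times$, look at the tokens with the coordinates of the head. By (mult), $k_1$ equals the number of $\pr{Own}$-edges among them. This equals the number of $\pr{Pair}$-edges among them, which is at most $k_2k_3$.

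Conversely, take a solution, and give the value $0$ to all unused positions. Create the grid with the run. At $(i,j)$ create as many tokens of kind $0$ as the value of $j$. For $s\geq 1$, create there as many tokens of kind $s$ as the value of the position marked $s$ in row $i$, or none if there is no such position. The relations $\pr{Link}$, $\pr{Home}$ and $\pr{Next}$ are then determined. At each cell with state $q_\times$ we have $k_1\le k_2k_3$, so we can injectively assign to each token of kind $1$ a pair $(b,c)$ of tokens of kinds $2$ and $3$. Put $(b,c)$ into $\pr{Pair}$, and make $b$ the $\pr{Own}$-successor of the token. All conjuncts now hold.
\end{proof}

Balance formulae reduce to percentage quantifiers. Let $\alpha=r(x,y)\wedge\psi(y)$ and $\alpha'=r'(x,y)\wedge\psi'(y)$, and let $R$ be a fresh predicate. Three universal sentences, guarded by $R$, $r$ and $r'$, say that $R(x,y)$ holds iff exactly one of $\alpha,\alpha'$ does. Under these sentences, the balance formula is equivalent to $\exists^{=50\%}_Ry\,\alpha$.

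Now let $L\in\TwoNExp$. An exponentially padded version of $L$ is in $\NExp$. So Theorem~\ref{thm:pq} gives an exponential-time map $\omega\mapsto\varepsilon_\omega$ such that $\varepsilon_\omega$ is solvable iff $\omega\in L$, and Lemma~\ref{lem:encoding} applies to it. The lemma also applies to the map $1^n\mapsto\Scale_{2^n+1}(1,z)$, whose solutions have $z\ge2^{2^{2^n}}$. We conclude:

\begin{theorem}\label{thm:lower}
Finite satisfiability is $\TwoNExp$-hard for $\GPerc$ with a single nominal, even if the only percentage quantifiers are of the form $\exists^{=50\%}_R$. Moreover, this fragment has finitely satisfiable sentences of size polynomial in $n$ all of whose models have at least $2^{2^{2^n}}$ elements.
\end{theorem}

If ``exactly one'' is written directly as a Presburger constraint, then $\pr{Link}$ is not needed and the models built in Lemma~\ref{lem:encoding} have no self-loops. So the lower bounds for $\GPG$ also hold under the conventions of~\cite{BLPT}.

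\section{Positive results}\label{sec:positive}

We next show that Theorem~\ref{thm:lower} is optimal, for the whole of $\GPG$.

\begin{theorem}\label{thm:upper}
Finite satisfiability for $\GPG$ is in $\TwoNExp$, and hence $\TwoNExp$-complete. Every finitely satisfiable sentence of length $n$ has a model with at most $2^{2^{2^{O(n)}}}$ elements.
\end{theorem}

The theorem also covers inequalities that mix local and global terms, provided that the global terms serve as upper bounds.

\begin{corollary}\label{cor:mixed}
Finite satisfiability remains in $\TwoNExp$ if a $\GPG$ sentence may be conjoined with sentences
$\forall x\,\bigl(\psi(x)\to T(x)\le\delta+\sum_j\mu_j\cdot\#_y[\psi_j(y)]\bigr)$,
where $\psi$ and the $\psi_j$ are in $\GPG$, $T$ is an integer combination of local terms, and all $\mu_j\ge0$.
\end{corollary}
\begin{proof}
Replace each $\#_y[\psi_j(y)]$ in these inequalities by $\#^{S}_y[\psi_j(y)]$, for a fresh binary predicate $S$. The new term is never larger than the old one, and they are equal when $S$ is the full relation.
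\end{proof}

The direction of the inequality matters. The single conjunct $\forall x\,(\#^U_y[\top]\ge\#_y[\top])$ makes $U$ a universal guard, and this leads to undecidability by~\cite{BOPT}.

The rest of the section proves Theorem~\ref{thm:upper}. We turn a sentence into a problem about graphs, bound the size of its solutions, and show that they have short descriptions.

\subsection{Transforming formulae into graph specifications}

\begin{definition}
A \emph{specification} $\spec$ consists of:
\begin{itemize}
\item finite sets $\Pi$ of \emph{types}, $C$ of \emph{colours}, and $X$ of \emph{auxiliary coordinates};
\item an involution $c\mapsto\bar c$ on $C$ without fixed points, and a map $\tau\colon C\to\Pi$;
\item for each $\pi\in\Pi$, a \emph{local system} of linear equations with unknowns indexed by $C\cup X$;
\item a \emph{global system} of linear equations with unknowns indexed by $\Pi\cup X$.
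\end{itemize}
All coefficients and right-hand sides are integers. The \emph{size} of $\spec$ is the least $\sigma\ge2$ that bounds $|\Pi|$, $|C|$, $|X|$, the number of equations in each system, and the absolute values of all integers in the systems.
\end{definition}

A \emph{graph} is a finite multigraph, possibly with loops, in which every vertex has a type. Each edge consists of two \emph{half-edges}, coloured $c$ and $\bar c$ for some $c\in C$, and a half-edge coloured $c$ must sit at a vertex of type $\tau(c)$. The vector $\deg(v)\in\N^C$ counts the half-edges of each colour at $v$. A graph is \emph{simple} if it has no loops and at most one edge between any two vertices.

A \emph{solution} of $\spec$ is a simple graph with a \emph{profile} $p(v)\in\N^{C\cup X}$ for each vertex $v$, subject to two conditions. First, $p(v)$ extends $\deg(v)$ and satisfies the local system of the type of $v$. Second, the numbers $n_\pi$ of vertices of each type $\pi$ extend to a solution over $\N$ of the global system.

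\begin{lemma}\label{lem:translation}
From a $\GPG$ sentence $\Phi$ of length $n$ one can compute in exponential time a family of specifications of size $2^{O(n)}$ such that, for every $N$, the sentence $\Phi$ has a model with $N$ elements iff one of the specifications has a solution with $N$ vertices.
\end{lemma}
\begin{proof}
Using boolean connectives, assume that the only comparisons are $\ge$ and $\equiv_d$. There are still $O(n)$ distinct quantified subformulae. We build one specification for each assignment of truth values to the global subformulae that makes $\Phi$ true.

A type is a 1-type together with a declared truth value for each local quantified subformula. A colour is a tuple $c=(\pi,\eta,\pi',\pm)$, where $\eta$ is a non-null 2-type. We put $\tau(c)=\pi$ and $\bar c=(\pi',\eta^-,\pi,\mp)$. The sign records an arbitrary orientation of the edge, as in~\cite{BLPT}, and ensures $c\ne\bar c$. A simple graph thus describes a structure, in which non-adjacent pairs have the null 2-type.

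Given the declared values, a colour determines the truth value of each subformula on the two ends of an edge. A type determines it when both variables denote the same element. Hence, at a vertex of type $\pi$, a term $\#^r_y[\varphi]$ is a sum of certain entries of the degree, plus $1$ if $\pi$ makes $r(x,x)\wedge\varphi(x,x)$ true. Likewise, a global term is a sum of certain $n_\pi$. The local system of $\pi$ says that each local comparison has the value declared by $\pi$. The global system says that each global comparison has its assigned value, and that $\sum_\pi n_\pi\ge1$. With fresh auxiliary unknowns $a,a',b,b'$ over $\N$, these conditions become equations:
\[
\begin{array}{llll}
T\ge\delta: & T-a=\delta, &\qquad T\equiv_d\delta: & T+da-da'=\delta,\\[2pt]
T<\delta: & T+a=\delta-1, &\qquad T\not\equiv_d\delta: & T+da-da'-b=\delta+1,\quad b+b'=d-2 .
\end{array}
\]
A model of $\Phi$, labelled with the actual truth values, gives a solution. Conversely, by induction on subformulae, all declared and assigned values are correct in the structure described by a solution.
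\end{proof}

\subsection{Merging and splitting vertices}

We compress a graph by merging vertices that have the same type and degree. The next lemma says when this can be undone. It is a variant of the detachment theorems of~\cite{Hilton,NW}, and it rests on the same rounding principle. Recall that a family of sets is \emph{laminar} if any two of its members are disjoint or comparable by inclusion.

\begin{fact}[\cite{NW}]\label{fact:laminar}
Let $\mathcal F_1,\mathcal F_2$ be laminar families of subsets of a finite set, and let $w\geq 1$ be an integer. There is a subset $Y$ with $\lfloor|S|/w\rfloor\le|Y\cap S|\le\lceil|S|/w\rceil$ for all $S\in\mathcal F_1\cup\mathcal F_2$.
\end{fact}

An \emph{outline} is a graph with integer weights $w(v)\ge1$ on its vertices such that:
\begin{itemize}
\item distinct vertices $u,v$ are joined by at most $w(u)w(v)$ edges;
\item each vertex $v$ has at most $\binom{w(v)}2$ loops;
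\item all entries of $\deg(v)$ are divisible by $w(v)$.
\end{itemize}
If the vertices of a simple graph are partitioned into classes of equal type and degree, then contracting each class to a vertex, weighted by its cardinality, gives an outline.

\begin{lemma}\label{lem:split}
From every outline one obtains a simple graph by splitting each vertex $v$ into $w(v)$ vertices of the same type, each of degree $\deg(v)/w(v)$.
\end{lemma}
\begin{proof}
An outline with all weights $1$ is a simple graph. Otherwise take $v$ with $w=w(v)\ge2$, and consider the half-edges at $v$. Let $\mathcal F_1$ partition them by colour. Let $\mathcal F_2$ consist of their partition according to the vertex at the other end (which may be $v$), together with the pair of halves of each loop. Move the set $Y$ given by Fact~\ref{fact:laminar} to a new vertex $v'$ of weight $1$, and give $v$ the weight $w-1$. We check that the result is an outline; the lemma then follows by induction.

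By the choice of $\mathcal F_1$, the degree of $v'$ is $1/w$ times the old degree of $v$, and $v$ keeps $w-1$ times that much. Suppose that $v$ had $e\le w\cdot w(u)$ edges to $u\ne v$. Then $v'$ gets at most $\lceil e/w\rceil\le w(u)$ of them, and $v$ keeps at most $\lceil e(w-1)/w\rceil\le(w-1)w(u)$. Suppose that $v$ had $l\le\binom w2$ loops. The set $Y$ contains at most $\lceil2/w\rceil=1$ half of each, so $v'$ has no loops. At most $\lceil 2l/w\rceil\le w-1$ loops become edges between $v$ and $v'$. At most $l-\lfloor2l/w\rfloor=\lceil l(w-2)/w\rceil\le\binom{w-1}2$ loops remain.
\end{proof}

\begin{lemma}\label{lem:few}
For every solution of a specification of size $\sigma$ there is a solution with the same number of vertices of each type and the same number of half-edges of each colour, in which the vertices of each type have at most $2^{2\sigma}$ distinct profiles.
\end{lemma}
\begin{proof}
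Among the solutions with these numbers, choose one that minimises $\sum_v\|p(v)\|_2^2$. Suppose that two vertices $u,v$ of the same type have distinct profiles that agree modulo $2$. Merge them into a vertex of weight $2$, and give weight $1$ to all other vertices. This is an outline. By Lemma~\ref{lem:split}, we can split the merged vertex into two vertices of degree $(\deg(u)+\deg(v))/2$. Give both the profile $(p(u)+p(v))/2$, which satisfies their local system. The sum of squares decreases, a contradiction. Hence a profile is determined by the type and the parities of its at most $2\sigma$ entries.
\end{proof}

\subsection{Small solutions}

\begin{lemma}\label{lem:small}
A solvable specification of size $\sigma$ has a solution with $2^{2^{O(\sigma^2)}}$ vertices.
\end{lemma}

The idea is to isolate a small kernel, outside which every type and colour is absent or frequent. Outside the kernel, simplicity of the graph then costs nothing, and the remaining conditions are linear. The kernel is built in only $O(\sigma)$ rounds. Lemma~\ref{lem:few} makes the number of linear conditions independent of the size of the kernel.

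\begin{proof}
Fix a solution $G$. Let $E=2^{\kappa\sigma}$, where $\kappa$ is an absolute constant chosen in Step~3.

\medskip\noindent\emph{Step 1: the kernel.}
We grow a set $Z$ of vertices, starting from the empty set. At each stage let $z=|Z|$ and $t=(z+2)^E$. Call a vertex \emph{inner} if it is in $Z$ and \emph{outer} otherwise. Call an edge outer if both its ends are outer. Apply the following rules as long as possible.
\begin{itemize}
\item If a type has at least one but fewer than $t$ outer vertices, add them to $Z$.
\item If a colour occurs on at least one but fewer than $t$ outer edges, add their ends to $Z$.
\end{itemize}
Each type and each colour is used at most once, and each round replaces $z+2$ by at most $(z+2)^{E+2}$. From now on $z$ and $t$ denote the final values, so
\begin{equation}\label{eq:kernel}
z+2\le 2^{(E+2)^{2\sigma}}=2^{2^{O(\sigma^2)}} .
\end{equation}

Refine the specification as follows. Split each type into an inner and an outer copy. Split each colour into four copies, according to whether the vertex carrying it and the vertex at the other end are inner or outer. In all systems, replace each unknown for a type or colour by the sum of the unknowns for its copies. Then $G$ solves the refined specification, and each solution of the refined specification gives one of the original. Apply Lemma~\ref{lem:few} to the refined specification, and call the new solution $G$ again. Finally, delete all types and colours that do not occur in $G$, setting their unknowns to $0$.

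The resulting specification has size at most $s=4\sigma$. Call a colour $c$ \emph{inner} or \emph{outer} if both $\tau(c)$ and $\tau(\bar c)$ are so, and \emph{crossing} otherwise. In $G$, every outer type has at least $t$ vertices, and every outer colour occurs on at least $t$ edges. The $z$ inner vertices fall into $k\le s2^{2s}$ non-empty classes $Z_1,\dots,Z_k$, such that all vertices of $Z_i$ have the same type $\pi_i$ and the same profile.

\medskip\noindent\emph{Step 2: bases and periods.}
Let $\pi$ be an outer type. A \emph{link} for $\pi$ is a family of numbers $\ell(i,c)\in\N$, for $i\le k$ and crossing colours $c$, such that $\ell(i,c)=0$ unless $\tau(c)=\pi$ and $\tau(\bar c)=\pi_i$, and
\begin{equation}\label{eq:link}
\sum_c\ell(i,c)\le|Z_i|\qquad\text{for all } i\le k .
\end{equation}
Every outer vertex of $G$ has a link: $\ell(i,c)$ is the number of its half-edges of colour $c$ that lead to $Z_i$. Inequality~\eqref{eq:link} holds because $G$ is simple.

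A link determines the entries of the profile at the crossing colours, and these sum to at most $z$. The only other entries that may be non-zero are those at $X$ and at the outer colours $c$ with $\tau(c)=\pi$. Collect them in a vector $\bar q$. The local system of $\pi$ then takes the form $A_\pi\bar q=\bar b_{\pi,\ell}$, where the matrix does not depend on $\ell$, and $\|\bar b_{\pi,\ell}\|_1\le s^2(z+1)$. Put
\[
\Delta=s^2(z+1)(2s^2+1)^s .
\]
A \emph{base} of type $\pi$ is a triple $\beta=(\pi,\ell_\beta,\bar q_\beta)$, where $\ell_\beta$ is a link for $\pi$, $A_\pi\bar q_\beta=\bar b_{\pi,\ell_\beta}$ and $\|\bar q_\beta\|_1\le\Delta$. A \emph{period} of type $\pi$ is a pair $\rho=(\pi,\bar q_\rho)$ with $A_\pi\bar q_\rho=0$ and $\|\bar q_\rho\|_1\le\Delta$. All these vectors are over $\N$, and we regard their missing coordinates as $0$. By Lemma~\ref{lem:ilp}, the link and profile of every outer vertex of $G$ arise from one base by adding periods of the same type. Conversely, every profile arising in this way satisfies the local system.

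\medskip\noindent\emph{Step 3: a linear system.}
Take an unknown $y_\beta$ for each base and $y_\rho$ for each period, and unknowns for the auxiliary coordinates of the global system. For each class $Z_i$ take a vector $p_i$ indexed by $C\cup X$. Its entries at $X$ and at the crossing colours $c$ with $\tau(c)=\pi_i$ are unknowns. Its other entries are copied from the profile of $Z_i$ in $G$. Consider the following constraints.
\begin{enumerate}
\item[(a)] Each $p_i$ satisfies the local system of $\pi_i$.
\item[(b)] $|Z_i|\cdot p_i(\bar c)=\sum_\beta y_\beta\,\ell_\beta(i,c)$, for each $i$ and each crossing colour $c$ with $\tau(\bar c)=\pi_i$.
\item[(c)] $e_c=e_{\bar c}$ and $e_c\ge t$ for each outer colour $c$, where $e_c$ abbreviates $\sum_\beta y_\beta\,\bar q_\beta(c)+\sum_\rho y_\rho\,\bar q_\rho(c)$.
\item[(d)] $n_\pi\ge t$ for each outer type $\pi$, where $n_\pi$ abbreviates the sum of the $y_\beta$ over the bases of type $\pi$. These numbers, together with the numbers of vertices of the inner types in $G$, satisfy the global system.
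\end{enumerate}
The graph $G$ provides a solution over $\N$. After adding slack unknowns, there are at most $m=(2k+4)s=2^{O(\sigma)}$ equations, and their coefficients have absolute value at most $\Delta$. Put
\[
\Lambda=m(2m\Delta+1)^m\qquad\text{and}\qquad D=(\Lambda+1)\Delta .
\]
Both numbers are at most $(z+2)^{2^{O(\sigma)}}$, where the hidden constant does not depend on $\kappa$. We may therefore fix $\kappa$ so that $t>2D(D+1)$. In particular $t\ge s(z+1)$, so all right-hand sides have absolute value at most $t$. By Lemma~\ref{lem:ilp}, the constraints (a)--(d) have a solution of $\ell_1$-norm at most $\Lambda t$. Fix one.

\medskip\noindent\emph{Step 4: the new graph.}
Create $y_\beta$ outer vertices for each base $\beta$, and take $y_\rho$ copies of each period $\rho$. Each outer type has at most $\Lambda t$ such copies and, by (d), at least $t$ vertices. So we can distribute the periods among the vertices of their type, at most $\Lambda$ to each vertex. Every outer vertex now has a link and a profile that satisfies its local system. This profile calls for at most $D$ half-edges of outer colours. By (c), we can pair up these half-edges, $c$ with $\bar c$. We get a graph $H$ on the outer vertices, in which every outer colour occurs on at least $t$ edges.

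We make $H$ simple by switching edges. Let $e$ be a loop or one of several parallel edges, with colour $c$ at $u$ and $\bar c$ at $v$. At most $2(D+1)$ vertices are equal or adjacent to $u$ or $v$, and they meet at most $2D(D+1)<t$ edges. Hence some edge $e'$, with colour $c$ at $u'$ and $\bar c$ at $v'$, meets none of these vertices. Replace $e$ and $e'$ by an edge with $c$ at $u$ and $\bar c$ at $v'$, and an edge with $c$ at $u'$ and $\bar c$ at $v$. All degrees are preserved.

Consider the number of adjacent pairs of distinct vertices. Removing $e$ destroys no such pair, and removing $e'$ destroys at most one. The new edges create two pairs, unless both $e$ and $e'$ are loops; in that case one pair is created and none is destroyed. So the number increases with every switch, and the process ends with a simple graph.

Finally, take the subgraph of $G$ induced by the inner vertices, and contract each $Z_i$ to a vertex of weight $|Z_i|$. Add $H$, with all weights $1$. Join each outer vertex to the contracted vertices as its link prescribes. By (b), the degree of the $i$-th contracted vertex is $|Z_i|$ times the restriction of $p_i$ to $C$. Together with~\eqref{eq:link} and the simplicity of $G$ and $H$, this shows that we have an outline. Split it by Lemma~\ref{lem:split}, and give the profile $p_i$ to the vertices coming from $Z_i$. By (a) and (d), the result is a solution. It has at most $z+\Lambda t$ vertices, which is $2^{2^{O(\sigma^2)}}$ by~\eqref{eq:kernel}.
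\end{proof}

\subsection{Complexity analysis of the decision procedure}

A solution given by Lemma~\ref{lem:small} is too large to be guessed, so we guess an outline of it.

\begin{lemma}\label{lem:algorithm}
Solvability of specifications of size $\sigma$ is decidable in nondeterministic time $2^{O(\sigma^2)}$.
\end{lemma}
\begin{proof}
Let $N$ be the bound of Lemma~\ref{lem:small}. Guess a weighted graph with at most $\sigma2^{2\sigma}$ vertices and weights at most $N$. It is given by the types and weights of its vertices and, for each pair of vertices and each colour, the number of edges, which is at most $N^2$. All numbers are written in binary. Check that the graph is an outline. Check that each vector $\deg(v)/w(v)$ extends to a solution of the local system of the type of $v$, and that the total weights of the types extend to a solution of the global system. By Lemma~\ref{lem:ilp}, the auxiliary values needed for this can be guessed with $2^{O(\sigma^2)}$ bits. The whole guess has $2^{O(\sigma^2)}$ bits, and the checks take time polynomial in its length.

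If the checks succeed, Lemma~\ref{lem:split} yields a solution. Conversely, if there is a solution, then by Lemmas~\ref{lem:small} and~\ref{lem:few} there is one with at most $N$ vertices and at most $2^{2\sigma}$ profiles per type. Contracting its classes of equal type and profile gives a successful guess.
\end{proof}

Since $\sigma=2^{O(n)}$ in Lemma~\ref{lem:translation}, Theorem~\ref{thm:upper} follows from Lemmas~\ref{lem:small} and~\ref{lem:algorithm} and Theorem~\ref{thm:lower}.

\section{Concluding remarks}

We have determined the complexity of finite satisfiability, and the size of the smallest models, for the two-variable guarded fragment with local and global Presburger quantifiers. Every logic between $\GPerc$ with one nominal and $\GPG$ is $\TwoNExp$-complete. The hardness comes from an arithmetical fact of independent interest: inequalities $u\le v\cdot w$ suffice to multiply doubly exponential numbers exactly.

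We leave conjunctive query entailment open. The reduction to satisfiability in~\cite{BOPT} makes many copies of each element, so it does not apply in the presence of nominals. Unrestricted satisfiability, on the other hand, can be handled by our methods, as shown in Appendix~\ref{app:general}.

\appendix

\section{Presburger modal logic with converse and nominals}\label{app:modal}

The formulae of this logic are built from propositional variables and nominals using boolean connectives and comparisons $\sum_i\lambda_i\cdot\#^{r_i}\varphi_i\circledast\delta$. Here $\#^r\varphi$ counts the $r$-successors of the current world that satisfy $\varphi$, and $r$ is a relation or its converse. A formula is \emph{globally satisfiable} if it holds at all worlds of some structure. In the language of description logics, this is TBox consistency for $\mathcal{ALCOI}$ with Presburger constraints.

\begin{corollary}\label{cor:modal}
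Global satisfiability for Presburger modal logic with converse and nominals is $\TwoNExp$-complete, both over finite and over finitely-branching structures. One nominal suffices for hardness.
\end{corollary}
\begin{proof}
The standard translation (see~\cite{BOPT}) maps the logic into $\GP$ with nominals, so the upper bounds follow from Theorems~\ref{thm:upper} and~\ref{thm:general}. Each of the properties (one)--(mult) in Section~\ref{sec:encoding} says that a modal formula holds everywhere. Indeed, balance formulae are modal comparisons, and the conditions on coordinates can be stated bit by bit with boxes. This gives hardness over finite structures. By (one), all elements are $\pr{Link}$-predecessors of a single element, so every finitely-branching model is finite.
\end{proof}

\section{Appendix for Section~\ref{sec:negative}: proof of Lemma~\ref{lem:bounded}}\label{app:bounded}

We reduce from the following $\NExp$-complete problem (see~\cite[Chapter~20]{Papa}). The input is a finite set $T$ of tiles, relations $T_h,T_v\subseteq T^2$, a tile $t_0$, and a number $n\geq 1$ in unary. With $W=2^n$, the question is whether the $W\times W$ square can be tiled with $t_0$ at $(0,0)$, so that horizontally and vertically consecutive tiles are in $T_h$ and $T_v$, respectively.

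Put $\nu=2n+2$ and $N=2^\nu$. Choose $\ell\ge2\nu$ so that $2^\ell>|T|$ and there are at least $N$ primes between $2^\ell$ and $2^{\ell+1}$. By Chebyshev's estimates, $\ell=2\nu+|T|+O(1)$ will do. Put $B=2^\ell$ and $k=2^{2\ell}$, so that $B^{N+1}\le2^k$.

With auxiliary variables, Diophantine systems express inequalities, congruences, integer quotients, remainders and coprimality. A power with exponent $2^j$ takes $j$ squarings. All conditions below therefore translate into a Diophantine system of polynomial size.

\subsection{From digits to tilings}

Let $\Dig$ be the set of numbers $\sum_{j<N}d_jB^j$ with all $d_j\in\{0,1\}$. Represent the square $(i,j)$ by the digit position $2Wi+j$, so that the rows are separated by unused positions. Take a variable $X_t\in\Dig$ for each tile $t$, and require
\begin{gather*}
\sum_{t\in T}X_t=\frac{B^W-1}{B-1}\cdot\frac{B^{2W^2}-1}{B^{2W}-1},\qquad X_{t_0}\equiv1\pmod B,\\
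BX_t+X_{t'}\in\Dig\ \text{ for }(t,t')\notin T_h,\qquad B^{2W}X_t+X_{t'}\in\Dig\ \text{ for }(t,t')\notin T_v .
\end{gather*}
No carries occur in these sums, and all non-zero digits are at positions below $N$. The first equation says that each square has exactly one tile and the unused positions have none. The last two conditions exclude forbidden neighbours. So the solutions correspond to the tilings, and it remains to express membership in $\Dig$.

\subsection{Bit vectors indexed by primes}

The number $F=\prod_{j=1}^{\ell}\binom{2^j}{2^{j-1}}$ is divisible by exactly the primes up to $2^\ell$, since a prime in $(2^{j-1},2^j]$ divides the $j$-th factor. Following Robinson~\cite{Robinson}, we obtain that factor as $\lfloor(u+1)^{2^j}/u^{2^{j-1}}\rfloor\bmod u$, where $u=2^{2^{j+1}}$.

Take a variable $P$ with $\gcd(P,F)=1$, and let $Q=P^{k^2}$. Below, $p$ ranges over the prime divisors of $P$. Call $e$ a \emph{bit vector} if $e^2\equiv e\pmod{PQ}$. As $e$ and $e-1$ are coprime, $e$ is then congruent to some $e_p\in\{0,1\}$ modulo the full power of $p$ in $PQ$. By the Chinese remainder theorem, every choice of the $e_p$ occurs for some $e<PQ$.

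Take bit vectors $b_0,\dots,b_{\ell-1}$ and variables $I,J,Y$, and require
\begin{equation}\label{eq:setup}
I=2^\ell+\sum_{j<\ell}2^jb_j,\qquad P\mid I,\qquad IJ\equiv P\!\!\pmod{PQ},\qquad 2Y+J^k\equiv P^k\!\!\pmod Q .
\end{equation}
Modulo the power of $p$ in $PQ$, the number $I$ is congruent to some $I_p\in[2^\ell,2^{\ell+1})$. The power of $p$ in $P$ divides $I_p$, and $p>2^\ell$. Hence $I_p=p$, and $P$ is a product of distinct primes from $(2^\ell,2^{\ell+1})$. In particular, $P$ is odd and has fewer than $B$ prime divisors.

From $I\equiv p\pmod{p^{k^2+1}}$ we get $J\equiv P/p\pmod{p^{k^2}}$. Consequently $Y^k\equiv G_p\pmod{p^{k^2}}$, where $G_p$ is the integer
\[
G_p=\Bigl((P/p)^k\cdot\frac{p^k-1}2\Bigr)^{k}=\frac{Q}{2^k}\,(1-p^{-k})^k .
\]
Define
\[
\Sum(V)=\Bigl\lceil\frac{2^k\cdot(VY^k\bmod Q)}{Q}\Bigr\rceil .
\]

\begin{fact}\label{fact:sum}
Assume~\eqref{eq:setup}. If $V\equiv v_p\pmod{p^{k^2}}$ with $0\le v_p<B^N$ for all $p$, then $\Sum(V)=\sum_pv_p$.
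\end{fact}
\begin{proof}
Let $S=\sum_pv_p$ and $R=\sum_pv_pG_p$. Each $G_p$ is divisible by $Q/p^{k^2}$, so $VY^k\equiv R\pmod Q$. We have $S<B^{N+1}\le2^k$ and $p>4$, and hence
\[
0\ \le\ S-\frac{2^kR}Q\ =\ \sum_pv_p\bigl(1-(1-p^{-k})^k\bigr)\ \le\ S\cdot k\cdot4^{-k}\ <\ 1 .
\]
Thus $R<Q$, so $R=VY^k\bmod Q$, and $\lceil2^kR/Q\rceil=S$.
\end{proof}

\subsection{Expressing membership in $\Dig$}

Take further bit vectors $c_0,\dots,c_{\nu-1}$, and require
\begin{equation}\label{eq:index}
V=\prod_{i<\nu}\bigl(1+c_i(B^{2^i}-1)\bigr),\qquad \Sum(V)=\frac{B^N-1}{B-1} .
\end{equation}
Then $V\equiv B^{j_p}\pmod{p^{k^2}}$, where $j_p=\sum_{i<\nu}2^i(c_i)_p<N$. By Fact~\ref{fact:sum}, $\sum_pB^{j_p}=\sum_{j<N}B^j$. There are fewer than $B$ primes $p$, so no carries occur, and $p\mapsto j_p$ is a bijection onto $\{0,\dots,N-1\}$. For a bit vector $e$, Fact~\ref{fact:sum} gives $\Sum(eV)=\sum_pe_pB^{j_p}$. Therefore, in every solution of the conditions imposed so far,
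\[
X\in\Dig\quad\text{iff}\quad X=\Sum(eV)\ \text{ for some bit vector } e .
\]
We use this to express each membership in $\Dig$, with a fresh $e$ each time. Every solution of the resulting system $\varepsilon$ yields a tiling.

Conversely, suppose that a tiling exists. Let $P$ be a product of $N$ distinct primes from $(2^\ell,2^{\ell+1})$. Choose the $b_j$ so that $I_p=p$, and the $c_i$ so that $p\mapsto j_p$ is a bijection. Choose $J\equiv P/p\pmod{p^{k^2}}$ for all $p$, and solve the last congruence of~\eqref{eq:setup} for $Y$, which is possible as $Q$ is odd. Then~\eqref{eq:setup} and~\eqref{eq:index} hold, and the tiling provides the $X_t$ and the remaining bit vectors. All bit vectors, as well as $J$ and $Y$, can be taken below $PQ$, and the B\'ezout coefficients witnessing $\gcd(P,F)=1$ can be taken at most $PF$. These numbers and the $X_t$ have exponentially many bits. Every other value is bounded by a number obtained from them by polynomially many additions and multiplications. So all values are at most $2^{2^m}$, for an $m$ given by a fixed polynomial in $\ell$. This proves Lemma~\ref{lem:bounded}.\qed

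\section{Transfer to general satisfiability}\label{app:general}

A possibly infinite structure is \emph{finitely-branching} if every element has finitely many successors and predecessors in each relation. Local Presburger quantifiers and nominals make sense in such structures.

\begin{theorem}\label{thm:general}
Satisfiability of $\GP$ with nominals over finitely-branching structures is $\TwoNExp$-complete.
\end{theorem}
\begin{proof}
Finitely-branching models of the property (one) are finite, so hardness follows from Section~\ref{sec:encoding}.

For the upper bound, the construction of Lemma~\ref{lem:translation} applies equally to infinite simple graphs with finite degrees. The global conditions are now of three kinds: some types are forbidden, some sets of types must be realised, and the types containing a given nominal must together have exactly one vertex. Delete the forbidden types and the colours that mention them, and call the resulting specification $\spec$. Note that the local system of a type $\pi$ mentions only colours $c$ with $\tau(c)=\pi$.

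Call a set $C'\subseteq C$ \emph{extensible} if it is closed under $c\mapsto\bar c$ and the following holds for each $c\in C'$. The type $\tau(c)$ contains no nominal, and its local system has a solution $p_c$ over $\N$ such that $p_c(c)\ge1$ and $p_c(c')=0$ for all colours $c'$ with $c'\notin C'$ or $\tau(c')\ne\tau(c)$. Let $\spec[C']$ be the specification obtained by turning the colours in $C'$ into auxiliary coordinates. We claim that $\spec$ has a possibly infinite solution with finite degrees iff $\spec[C']$ has a finite solution for some extensible $C'$.

Given a solution of $\spec$, let $C'$ be the set of colours that occur infinitely often. Each $c\in C'$ occurs at infinitely many vertices, while only finitely many vertices carry a nominal or a colour outside $C'$. So $C'$ is extensible. Keep these finitely many vertices, together with one vertex for each set of types that must be realised. Delete the other vertices and all edges with colours in $C'$, but keep the profiles. The result is a finite solution of $\spec[C']$.

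Conversely, take a finite solution of $\spec[C']$. At each vertex $v$, create $p(v)(c)$ dangling half-edges for every $c\in C'$ such that $\tau(c)$ is the type of $v$. Complete each dangling half-edge of colour $c$ with a fresh vertex of type $\tau(\bar c)$ and profile $p_{\bar c}$. The other half-edges of that vertex have colours in $C'$ and are left dangling. Repeat this for all dangling half-edges, level by level. The limit is a simple graph with finite degrees that satisfies the local systems. No new vertex carries a nominal, so the global conditions still hold.

The algorithm guesses $\spec$, the set $C'$ and the vectors $p_c$, which can be taken of exponential bit length by Lemma~\ref{lem:ilp}. It then applies Lemma~\ref{lem:algorithm} to $\spec[C']$, whose size is $2^{O(n)}$.
\end{proof}

\end{document}
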